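# How Efficient Is Caseworker-Driven Search for Adoption from Foster Care?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adoption agencies either let families respond to announcements or have caseworkers approach families one at a time. We ask how close each approach comes to a planner who controls every investigation and match. Our model allows arbitrary preferences, values that are uncertain on both sides, pair-specific costs, and pools that shrink as adoptions occur. We equip caseworker-driven search with a *reserve*, a lower bound on the pool of each family type, and prove that equilibria exist. Our main theorem is a welfare guarantee for every equilibrium and every weighting of agents' utilities. When both sides share values and costs, suitable reserves secure half of the first-best welfare. No protocol that lets families decline and treats families of the same type alike can guarantee more. A reserve that requires no knowledge of preferences secures exactly one quarter. Family-driven search secures no positive share, even when a planner runs it. Finally, we show that without reserves every equilibrium can be arbitrarily inefficient.

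## 1. Introduction

Many children in foster care are adopted only if an agency finds them a family. Each candidate must be investigated, which is costly for the caseworker and the family, and both may give up while they wait. How an agency organizes this search therefore affects who is adopted and by whom.

Dierks, Olberg, Seuken, Slaugh, and Ünver (2021) compare the two approaches used in practice. Under *family-driven search* (FS), all interested families are investigated at once. Under *caseworker-driven search* (CS), they are investigated in sequence. Dierks et al. prove that no FS equilibrium Pareto dominates a CS equilibrium, although individual agents can prefer either. Their simulations and field data favor CS.

A Pareto comparison does not tell an agency how much is at stake, or whether a third approach would do far better. Their model also makes three simplifications. An investigation reveals only whether a match is suitable, the probability of suitability is the same for all pairs, and matched agents are instantly replaced. The last is the most serious for welfare analysis, because it means that placing one child never takes a family away from another.

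We drop all three simplifications (Section 3). Pools of waiting agents now depend on behavior, and this creates a new problem. Families accept quick, mediocre matches when good partners are scarce, and good partners are scarce because they do the same. We therefore give the agency one instrument. When the pool of a family type would fall below a *reserve*, the agency raises the minimum quality of that type's matches. Equilibria exist for all reserves (Section 4).

Our main result bounds the surplus of any steady state by the welfare of any CS equilibrium (Section 5). It holds for arbitrary preferences. When the two sides share values and costs, it gives the following shares of first-best welfare, each of which is exact in the worst case.

| Search technology | Guaranteed share |
|---|---|
| CS with reserves equal to the first-best pools | $1/2$ |
| CS with the same reserve $R$ for all family types | $R(1-R)$ |
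| CS without reserves, if all family pools keep a share $\theta$ of their maximal size | $\theta/(1+\theta)$ |
| FS, even when run by a planner | $0$ |

No protocol that lets families decline and treats waiting families of one type alike guarantees more than $1/2$. In this sense, CS with reserves is an optimal search technology. Reserves also do more than select among equilibria: without them, all equilibria can be arbitrarily bad (Section 6).

## 2. Related Literature

Our starting point is Dierks et al. (2021), whose two search technologies we extend. Slaugh et al. (2016) study recommendation tools for adoption agencies.

The closest welfare guarantee is due to Immorlica et al. (2023). Their platform chooses the rates at which types meet, and one of its designs attains a quarter of the first best in equilibrium. They assume symmetric values, one candidate at a time, and no investigation costs. We allow asymmetric values and costly search among several candidates. Our agency does not control who is available, so neither model contains the other. Kanoria and Saban (2021) study restrictions on who may propose when inspection is costly.

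Random search without transfers is studied by Adachi (2003) under replacement, and by Burdett and Coles (1997) and Lauermann and Nöldeke (2014) with endogenous pools. That thin markets can be self-sustaining goes back to Diamond (1982). With transferable utility, Shimer and Smith (2001) correct search externalities through taxes and subsidies. We know of no earlier tight worst-case guarantee for random search without transfers in which both pools are endogenous.

Our proofs use two known ideas. The first is Weitzman's (1979) index rule, analyzed through the capped values of Kleinberg, Waggoner, and Weyl (2016). Bowers and Waggoner (2022, 2024) apply capped values to matching. We need a cap that pays for the costs of both sides, so that families agree to be investigated. The second idea is the split of value into a threshold and a surplus, which underlies prophet inequalities (Samuel-Cahn 1984, Feldman, Gravin, and Lucier 2015). A reserve of $1/2$ is the analogue of the median prices that Dütting et al. (2024) obtain from a fixed point. Kessel et al. (2022) and Cohen (2026) analyze posted prices in stationary markets where buyers decide on arrival. In our model both sides wait, both can refuse, and no money changes hands. On simultaneous search by a single agent, see Chade and Smith (2006).

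## 3. Preliminaries

We first describe the market and then define welfare and our benchmark.

### 3.1. Model

There are finite sets $C$ and $F$ of child types and family types. Time is continuous and agents form a continuum. Agents of type $i\in C\cup F$ arrive at rate $a_i>0$. A waiting agent leaves unmatched at rate $r_i>0$ and then receives value $0$. The mass of waiting agents is $N_i$, and we call $n_i=r_iN_i/a_i\in[0,1]$ the *thickness* of the pool.

A waiting child of type $c$ has search rounds at rate $\rho_c>0$. In a round, the caseworker draws a finite list of family types from a finitely supported distribution $\pi_c$. Each entry of type $f$ is a family that is still waiting with probability $n_f$, independently. These families form the *slate*.

Investigating a family of type $f$ costs the child $\kappa^C_{cf}\ge0$ and the family $\kappa^F_{cf}\ge0$. It reveals an outcome $o$ from a finite set, drawn independently with probability $p_{cf}(o)>0$. A match then gives the child $v_{cf}(o)\in\mathbb R$ and the family $w_{cf}(o)\in\mathbb R$. The child can match with at most one family investigated in the current round. We omit subscripts when the pair is clear.

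A *plan* is a possibly randomized rule that decides adaptively whom to investigate and with whom to match. We summarize it by $z=(e_f,x_f(o))_{f,o}$. Here $e_f$ is the expected number of type-$f$ families investigated in a round, and $x_f(o)$ is the probability of a match with type $f$ at outcome $o$. Since an outcome is independent of the decision to investigate,

$$x_f(o)\le p_{cf}(o)\,e_f. \tag{1}$$

Let $P_c(n)$ be the set of summaries attainable at thicknesses $n$. There are finitely many deterministic plans, and the summary of each is a polynomial in $n$. Hence $P_c$ has compact convex values and a closed graph. A plan is *simultaneous* if it chooses whom to investigate before seeing any outcome. FS uses simultaneous plans.

Two special cases recur.

- An instance has *common values* if $v=w$ and $\kappa^C=\kappa^F$ for every pair.
- An instance is *binary* if every pair has one suitable outcome and one unsuitable outcome, the latter with negative values.

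Dierks et al. study binary instances with a common success probability, in which the list contains each family type with probability $\lambda$ and replacement keeps $n\equiv1$.

### 3.2. Utilities

Plans $z_c\in P_c(n)$ generate flows of investigations $I_{cf}=\rho_cN_ce_{cf}$ and of matches $X_{cf}(o)=\rho_cN_cx_{cf}(o)$. Let $M_i$ be the total flow of matches involving type $i$. The pair $(n,z)$ is a *steady state* if

$$a_i=r_iN_i+M_i\quad\text{for all } i. \tag{2}$$

Then $M_i=a_i(1-n_i)$, so $n_i$ is also the share of type $i$ that leaves unmatched. All $n_i$ are positive, because an empty pool generates no matches.

The utility $u_i$ of an arriving or waiting agent is given by

$$a_cu_c=\sum_f\Big(\sum_oX_{cf}(o)v(o)-I_{cf}\kappa^C_{cf}\Big),\qquad a_fu_f=\sum_c\Big(\sum_oX_{cf}(o)w(o)-I_{cf}\kappa^F_{cf}\Big).$$

For positive weights $\omega_i$, let $W^\omega_C=\sum_c\omega_ca_cu_c$ and $W^\omega_F=\sum_f\omega_fa_fu_f$. We drop the superscript for unit weights. *Welfare* is $W=W_C+W_F$. The *first best* $\mathrm{OPT}$ is the maximum of $W$ over the compact set of all steady states, with no regard for incentives.

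Under arbitrary preferences, no share of $\mathrm{OPT}$ can be guaranteed. A family refuses a match that harms it slightly, however much the child would gain. We therefore use as our general benchmark the *mutual surplus* of a steady state,

$$S^\omega=\sum_{c,f}\Big(\sum_oX_{cf}(o)\min\{\omega_cv(o),\omega_fw(o)\}-I_{cf}\max\{\omega_c\kappa^C_{cf},\omega_f\kappa^F_{cf}\}\Big).$$

With common values and unit weights, every steady state has $S=W_C=W_F=W/2$.

## 4. Equilibria

We now define what a caseworker can ask of families, introduce reserves, and show that equilibria exist.

### 4.1. Thresholds and Best Plans

Given thresholds $y\ge0$, define the per-round gains of a type-$c$ child and of the type-$f$ families on her slate:

$$G_c(z;y)=\sum_f\Big(\sum_ox_f(o)\big(v(o)-y_c\big)-e_f\kappa^C_{cf}\Big),\qquad G_{cf}(z;y)=\sum_ox_f(o)\big(w(o)-y_f\big)-e_f\kappa^F_{cf}.$$

By (2), every steady state satisfies

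$$r_cu_c=\rho_cG_c(z_c;y)\ \text{ if } y_c=u_c,\qquad a_fu_f-M_fy_f=\sum_c\rho_cN_cG_{cf}(z_c;y). \tag{3}$$

The caseworker commits to a plan for the round. An invited family knows the plan but not how far the search has progressed. It may refuse the investigation, and either side may refuse the match.

**Definition 1.** A plan is *admissible* at $y$ if it forms matches only when $v\ge y_c$ and $w\ge y_f$, and if $G_{cf}\ge0$ for all $f$. It is *strictly admissible* if it forms matches only when $v>y_c$ and $w>y_f$, and if $G_{cf}>0$ whenever $e_f>0$. A *best plan* maximizes $G_c$ among admissible plans.

In the setting of Dierks et al., one best plan contacts the mutually interested families in decreasing order of $v$ until one is suitable. This is their CS.

Indifferent agents must be allowed to randomize. We therefore let $B_c(y,n)$ be the convex hull of all limits of summaries of best plans at points $(y^k,n^k)\to(y,n)$. It contains the best plans at $(y,n)$.

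**Lemma 1.** *Every $z\in B_c(y,n)$ lies in $P_c(n)$ and is admissible at $y$. Moreover, $G_c(z;y)\ge G_c(z';y)$ for every strictly admissible $z'\in P_c(n)$.*

Appendix A.1 gives the proof. Our guarantees use no other property of $B_c$, so they do not depend on how ties are broken.

### 4.2. Reserves and Equilibrium Existence

**Definition 2.** A *CS equilibrium* (CSE) with reserves $(R_f)_{f\in F}\in[0,1]^F$ is a steady state $(n,z)$ together with thresholds $y\ge0$ such that

1. $z_c\in B_c(y,n)$ and $y_c=u_c$ for all $c$, and
2. $y_f\ge u_f$ and $n_f\ge R_f$ for all $f$, with equality in at least one of the two.

The agency thus raises a family's threshold above its continuation value only when the pool is exactly at its reserve. It never forces a match. *Without reserves*, that is, when all $R_f=0$, we have $y=u$.

If families value money linearly, the agency need not observe $w$ to enforce a threshold. Paying each waiting family $a_f(y_f-u_f)/N_f$ per unit of time raises its continuation value to exactly $y_f$.

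**Proposition 1.** *A CSE exists for every instance and all reserves.*

The proof, in Appendix A.2, determines pools, plans, and thresholds in a single fixed point.

## 5. Comparison with the First Best

This section contains our main theorem. We then show that its factor cannot be improved and that FS has no such guarantee.

### 5.1. Welfare Guarantee

A caseworker who maximizes the child's value alone may be so selective that families refuse to be investigated. We need a plan that is good for the child and that families will join.

**Definition 3.** A *capped value* for a pair $(c,f)$ is a function $\hat m$ of the outcome with $\hat m\le\min\{v,w\}$ and the following property. If its *index* $\sigma=\max_o\hat m(o)$ is positive, then

$$\mathbb E\big[(v-\sigma)\mathbb 1\{\hat m=\sigma\}\big]\ge\kappa^C\quad\text{and}\quad\mathbb E\big[(w-\sigma)\mathbb 1\{\hat m=\sigma\}\big]\ge\kappa^F. \tag{4}$$

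In words, the value above the cap pays for the investigation on both sides.

Fix capped values for all pairs, a child type $c$, and thresholds $y$. The *score* of a family of type $f$ is

$$\xi=(\hat m-y_c)\,\mathbb 1\{\hat m>\max(y_c,y_f)\}.$$

Draw outcomes in advance for the whole slate. Let $\Phi_c(n)$ be the expected highest score, taken to be zero for an empty slate.

**Lemma 2.** *Some strictly admissible $z\in P_c(n)$ has $G_c(z;y)\ge\Phi_c(n)$.*

The plan investigates families in decreasing order of their index (Appendix A.3). The next lemma turns this guarantee for one child into a bound on what any planner can achieve for the whole market.

**Lemma 3.** *Let $(n,z,y)$ be a CSE and $(n^*,z^*)$ any steady state. Suppose that $n_f\ge\theta n_f^*$ for all $f$, where $\theta\in(0,1]$. Then, for any capped values,*

$$\sum_{c,f,o}X^*_{cf}(o)\,\hat m_{cf}(o)^+\ \le\ \frac{W_C}{\theta}+\sum_fM_f^*\,y_f. \tag{5}$$

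Appendix A.4 gives the proof. A match made by the planner either falls short of a threshold or would also have been open to the caseworker in equilibrium, had the family been available. Reserves keep families available. They bind only when the family type is matched often at values above its threshold, so families' welfare pays for the last term in (5).

**Theorem 1.** *Fix any instance, any steady state $(n^*,z^*)$, and any positive weights $\omega$. Let $S^*$ be the mutual surplus of that steady state.*

*(a) Every CSE with reserves $R_f=n_f^*$ satisfies $S^*\le W_C^\omega+W_F^\omega$.*

*(b) Every CSE with the same reserve $R\in(0,1)$ for all family types satisfies*
$$S^*\le\frac{W_C^\omega}{R}+\frac{W_F^\omega}{1-R}.$$

*(c) Every CSE without reserves satisfies $S^*\le W_C^\omega/\theta+W_F^\omega$, where $\theta=\min_fn_f$.*

The proof is in Appendix A.5. Equilibria do not depend on $\omega$, so a single equilibrium meets the bound for all ways of comparing agents' utilities. In (b) and (c), it also meets the bound against all steady states at once.

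Substituting $S=W_C=W_F=W/2$ gives the guarantees announced in the introduction.

**Corollary 1.** *With common values, every CSE attains at least the following share of $\mathrm{OPT}$:*

- *$1/2$ if the reserves equal the first-best thicknesses;*
- *$R(1-R)$ under a uniform reserve $R$;*
- *$\theta/(1+\theta)$ without reserves, where $\theta=\min_fn_f$.*

Since $W_C=W/2$, the same shares apply to children's welfare alone. The last bound can be evaluated from an agency's records. For example, if at least half of the families of each type leave without adopting, then CS without reserves attains at least a third of the first best.

For the payoffs studied by Dierks et al., we also obtain a share of $\mathrm{OPT}$ when the two sides disagree. In a binary instance, let $p$, $v$, and $w$ refer to a pair's suitable outcome. Define its net values as $\bar v=v-\kappa^C/p$ and $\bar w=w-\kappa^F/p$.

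**Corollary 2.** *Consider a binary instance and $\gamma\ge1$. Suppose that for each pair, the net values are either both nonpositive or both positive and within a factor $\gamma$ of each other. Then every CSE has $W\ge\mathrm{OPT}/(1+\gamma)$ under first-best reserves, and $W\ge\mathrm{OPT}/(2+2\gamma)$ under the uniform reserve $1/2$.*

Appendix A.6 gives the proof.

### 5.2. No Voluntary Approach Guarantees More

Call a steady state *voluntary* if no family is matched at a value below its utility $u_f$. Every CSE is voluntary. So is every stationary equilibrium of any protocol that lets families decline and treats all waiting families of a type alike, regardless of their history.

**Proposition 2.** *For every $\varepsilon>0$, there is a common-value instance in which every voluntary steady state has $W\le(1/2+\varepsilon)\mathrm{OPT}$.*

Appendix A.8 adapts the standard tight example for the prophet inequality. The chance of a rare, excellent match makes families refuse ordinary ones, although there are enough families for both.

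### 5.3. Family-driven Search Has No Guarantee

**Proposition 3.** *For every $\varepsilon>0$, there is a binary common-value instance with one type on each side and the following property. Every steady state with simultaneous plans has at most $\varepsilon$ times the welfare of any CSE without reserves, and the latter welfare is positive.*

When suitability is rare and investigations are barely worthwhile, a second simultaneous investigation already loses value, whereas sequential search can continue until it succeeds (Appendix A.9).

The comparison is therefore lopsided. With common values, no FS equilibrium has more than twice the welfare of CS with first-best reserves, while CS can exceed FS by any factor.

## 6. Effects of Market Thickness

We now show that the dependence on thickness in Theorem 1 is a property of the market and cannot be removed by a sharper analysis.

**Proposition 4.** *Fix $\theta\in(0,1)$ and $\varepsilon>0$. There is a common-value instance with a CSE without reserves in which $\min_fn_f=\theta$ and*
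$$W\le\Big(\frac{\theta}{1+\theta}+\varepsilon\Big)\mathrm{OPT}.$$
*There is also a common-value instance with a CSE under the uniform reserve $\theta$ in which $W\le(\theta(1-\theta)+\varepsilon)\mathrm{OPT}$.*

Appendix A.10 gives the construction. In particular, $1/2$ is the best uniform reserve.

As $\theta\to0$, the equilibrium without reserves becomes arbitrarily bad. One might hope that a better equilibrium always exists, so that the agency only has to coordinate expectations. This fails when preferences differ between the sides.

**Theorem 2.** *For every integer $H>32$, there is an instance with three types and no investigation costs in which*

- *every CSE without reserves has $W\le10$, and*
- *every CSE with the uniform reserve $1/2$ has $W\ge H/6$.*

The proof is in Appendix A.11. The children and families could both gain from a rare match. But whenever the children wait for it, they also bring the families many other attractive offers. The families then leave too quickly to be worth waiting for. Slates in this instance hold at most one family, so switching to FS does not help.

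## 7. Conclusion

We have determined the worst-case efficiency of caseworker-driven search in a market with uncertain values and endogenous pools. Two ingredients are needed. Sequential investigation prevents costs from consuming the surplus, and reserves prevent the market from thinning out. With common values, they together attain the best guarantee available to any voluntary approach.

Our results concern steady states of a large market, and they measure welfare rather than the number of placements. The factor $1/2$ requires knowledge of the first-best pools, and its optimality does not extend to protocols that penalize refusals. We leave open whether every common-value instance has at least one equilibrium without reserves that attains a constant share of the first best.

# e-Companion

## A. Remaining Proofs

### A.1. Proof of Lemma 1

All three properties survive convex combinations. So let $z=\lim z^k$, where $z^k$ is a best plan at $(y^k,n^k)\to(y,n)$.

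The graph of $P_c$ is closed, so $z\in P_c(n)$. The inequalities $G_{cf}\ge0$ pass to the limit. An outcome with $v<y_c$ or $w<y_f$ is excluded for all large $k$. Hence $z$ is admissible.

Now take a plan whose summary $z'$ at $n$ is strictly admissible. Modify it so that it ends the round instead of investigating a type with $e'_f=0$ or forming a match with $x'_f(o)=0$. These events have probability zero at $n$, so the summary at $n$ is unchanged. By continuity and the strict inequalities, the modified plan is admissible at $(y^k,n^k)$ for all large $k$. Its gain there is at most $G_c(z^k;y^k)$. Taking limits gives $G_c(z';y)\le G_c(z;y)$. ∎

### A.2. Proof of Proposition 1

We use the theorem of Kakutani (1941): a correspondence from a nonempty compact convex subset of Euclidean space to itself has a fixed point if it has a closed graph and nonempty convex values.

Let $T>0$ exceed all match values. Let $y$ range over $[0,T]^{C\cup F}$, let $(n_f)$ range over $[0,1]^F$, and let each $z_c$ range over a nonnegative box containing all sets $P_c(n)$. Put

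$$N_c=\frac{a_c}{r_c+\rho_c\sum_{f,o}x_{cf}(o)},$$

so that (2) holds for children. The formulas of Section 3.2 then define $M_f$, $u_c$, and $u_f$ as continuous functions of $z$. Let $d_f=\max\{u_f-y_f,\ R_f-n_f\}$, and write $[\cdot]_a^b$ for projection onto $[a,b]$. Consider the correspondence

$$z_c\mapsto B_c(y,n),\qquad n_f\mapsto[1-M_f/a_f]_0^1,\qquad y_c\mapsto[u_c]_0^T,\qquad y_f\mapsto[y_f+d_f]_0^T.$$

Best plans exist, because the admissible summaries form a compact set containing $0$. The set of their limits has a closed graph by construction. By Carathéodory's theorem and boundedness, so does its convex hull $B_c$. Hence there is a fixed point, and we check that it is a CSE.

If $n_f=0$, then $M_f=0$ and the image of $n_f$ is $1$, a contradiction. So $n_f>0$, which gives $n_f=1-M_f/a_f$. We thus have a steady state.

The empty plan is strictly admissible, so Lemma 1 gives $G_c\ge0$ and $G_{cf}\ge0$. Since $y\ge0$, all $u_i$ are nonnegative. Since $M_i\le a_i$, all $u_i$ are below $T$. Hence $y_c=u_c$.

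It remains to show that $d_f=0$, which is condition 2 of Definition 2.

- If $0<y_f<T$, this is immediate from the fixed point.
- If $y_f=0$, the fixed point requires $d_f\le0$, while $u_f\ge0$ gives $d_f\ge0$.
- If $y_f=T$, the fixed point requires $d_f\ge0$. No match with type $f$ is admissible, so $n_f=1$. Together with $u_f<T$, this gives $d_f\le0$. ∎

### A.3. Proof of Lemma 2

Order the families on the slate that have $\sigma_{cf}>\max(y_c,y_f)$ by decreasing index, and investigate them in this order. Stop as soon as an investigated family has a positive score and a capped value at least as large as the next index. On stopping, or on exhausting the list, match with an investigated family of highest score, provided that this score is positive.

This plan has two properties.

1. *It selects a family with the highest score on the slate whenever that score is positive.* Families left off the list have score zero. Listed families that were not investigated have capped values no larger than that of the selected family.
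2. *If an investigated family has $\hat m=\sigma$, it is selected.* Since the plan had not stopped, all earlier families with a positive score have capped values strictly below this index. No later index is larger.

By the second property, $x_f(o)=p_{cf}(o)e_f$ for every outcome with $\hat m(o)=\sigma$. Using $\hat m\le\min\{v,w\}$ on the other outcomes, (4) gives

$$\sum_ox_f(o)\big(v(o)-\hat m(o)\big)\ge e_f\kappa^C_{cf},\qquad\sum_ox_f(o)\big(w(o)-\hat m(o)\big)\ge e_f\kappa^F_{cf}.$$

Therefore

$$G_c\ge\sum_{f,o}x_f(o)\big(\hat m(o)-y_c\big)=\Phi_c(n),\qquad G_{cf}\ge\sum_ox_f(o)\big(\hat m(o)-y_f\big),$$

where the equality is the first property. Every match has $v,w\ge\hat m>\max(y_c,y_f)$. If $e_f>0$, a match with type $f$ has positive probability, so $G_{cf}>0$. The plan is thus strictly admissible. ∎

### A.4. Proof of Lemma 3

Compute scores at the equilibrium thresholds $y$. Lemmas 1 and 2, together with (3), give

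$$\rho_c\Phi_c(n)\le\rho_cG_c(z_c;y)=r_cu_c.$$

Adding families to a slate cannot lower its highest score, so $\Phi_c$ is nondecreasing. A slate at $\theta n^*$ arises from a slate at $n^*$ by keeping each family independently with probability $\theta$. The highest scorer is kept with probability $\theta$. Hence

$$\Phi_c(n)\ge\Phi_c(\theta n^*)\ge\theta\,\Phi_c(n^*).$$

The plan $z_c^*$ selects at most one family per round. Its expected score is therefore at most $\Phi_c(n^*)$, and

$$\sum_{f,o}X^*_{cf}(o)\,\xi_{cf}(o)\le\rho_cN_c^*\,\Phi_c(n^*)\le\frac{r_cN_c^*u_c}{\theta}.$$

Since $y\ge0$, every outcome satisfies $\hat m^+\le y_c+\xi+y_f$. Sum this inequality against $X^*$ and use $y_c=u_c\ge0$:

$$\sum_{c,f,o}X^*_{cf}(o)\,\hat m_{cf}(o)^+\le\sum_c\Big(M_c^*+\frac{r_cN_c^*}{\theta}\Big)u_c+\sum_fM_f^*y_f.$$

By (2) and $\theta\le1$, the bracket is at most $a_c/\theta$. ∎

### A.5. Proof of Theorem 1

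Multiplying the values, costs, and threshold of each type $i$ by $\omega_i$ maps equilibria to equilibria. We may therefore assume unit weights.

*Step 1: mutual surplus is at most the left side of (5).* For each pair, let $m=\min\{v,w\}$ and $\kappa=\max\{\kappa^C,\kappa^F\}$. Let $\sigma\le\max_om(o)$ solve $\mathbb E(m-\sigma)^+=\kappa$. A solution exists because the left side is continuous, vanishes at $\max_om(o)$, and is unbounded as $\sigma\to-\infty$.

Put $\hat m=\min\{m,\sigma\}$. Its maximum is $\sigma$, and both expectations in (4) are at least $\mathbb E(m-\sigma)^+=\kappa$. So $\hat m$ is a capped value. By (1),

$$\sum_oX^*(o)\big(m(o)-\hat m(o)\big)\le I^*\,\mathbb E(m-\sigma)^+=I^*\kappa.$$

Summing over pairs gives $S^*\le\sum X^*\hat m\le\sum X^*\hat m^+$.

*Step 2: bounding the right side of (5).* Admissibility and (3) give $M_fy_f\le a_fu_f$. If $y_f=u_f$, then $M_f^*y_f\le a_fu_f$ because $M_f^*\le a_f$. Otherwise, Definition 2 gives $n_f=R_f$.

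(a) Lemma 3 applies with $\theta=1$. If $n_f=R_f=n_f^*$, then $M_f^*=M_f$. So $M_f^*y_f\le a_fu_f$ for every $f$.

(b) Lemma 3 applies with $\theta=R$, because $n_f\ge R\ge Rn_f^*$. If $n_f=R$, then $M_f=(1-R)a_f$, and so

$$M_f^*y_f\le a_fy_f=\frac{M_fy_f}{1-R}\le\frac{a_fu_f}{1-R}.$$

(c) Lemma 3 applies with $\theta=\min_fn_f$, and $y_f=u_f$ for every $f$.

In each case, summing over $f$ gives the stated bound. ∎

### A.6. Proof of Corollary 2

Let $\hat m=\min\{\bar v,\bar w\}$ on the suitable outcome, and $\hat m=\min\{v,w\}<0$ on the unsuitable one. If $\sigma>0$, it is attained only on the suitable outcome, where $p(v-\sigma)\ge\kappa^C$ and $p(w-\sigma)\ge\kappa^F$. So $\hat m$ is a capped value.

By (1), a flow $X^*$ of suitable matches requires at least $X^*/p$ investigations. A pair therefore contributes at most $X^*(\bar v+\bar w)\le(1+\gamma)X^*\hat m^+$ to first-best welfare. Step 2 of Appendix A.5 bounds the right side of (5) by $W$ under first-best reserves, and by $2W$ under the uniform reserve $1/2$. Lemma 3 completes the proof. ∎

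### A.7. Simple Instances

Call an instance *simple* if all costs are zero, all $r_i=1$, and every list has exactly one entry. We specify such an instance by *intensities* $\mu_{cf}(o)$, meaning that outcome $o$ of pair $(c,f)$ is encountered at flow rate $\mu_{cf}(o)n_cn_f$. Any intensities can be realized by taking $\rho_c=\sum_{f,o}\mu_{cf}(o)/a_c$ and choosing $\pi_c$ and $p_{cf}$ proportionally.

The steady states are then the flows $0\le X_{cf}(o)\le\mu_{cf}(o)n_cn_f$ with $n_i=1-M_i/a_i$. Accepting exactly the outcomes that weakly meet both thresholds is a best plan. Every element of $B_c$ accepts each outcome strictly above both thresholds and rejects each outcome strictly below either, because all nearby best plans do so.

### A.8. Proof of Proposition 2

Take a simple common-value instance with one family type $f$, where $a_f=1$, and let $\eta>0$ be small. Child type $c_1$ has arrival rate $\eta$ and value $1/\eta$. Child type $c_2$ has arrival rate $1$ and value $1$. Both intensities are $\eta^{-2}$.

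The flows $\eta(1-\eta)$ and $1-2\eta$ leave all three thicknesses at least $\eta$, so they are feasible. Hence $\mathrm{OPT}\ge4-6\eta$.

Every steady state has $W=2u_f$. If a voluntary steady state matches any child of type $c_2$, then $u_f\le1$. If it matches none, then $u_f\le\eta\cdot(1/\eta)=1$. So $W\le2$, and the claim follows as $\eta\to0$. ∎

### A.9. Proof of Proposition 3

Let $a_c=\rho_c=r_c=r_f=1$ and $a_f=2$. A match is suitable with probability $p\in(0,1)$ and then has value $1$. Otherwise it has value $-1$. Each side pays $\kappa=p(1-p/2)$ per investigation. The list has $K$ entries, where $(1-p/2)^K\le1/2$. Every steady state has $M_f\le1$, and hence $n_f\ge1/2$.

Investigating $k$ families simultaneously yields each side at most $1-(1-p)^k-k\kappa$. The first increment of this expression is $p^2/2$. All later increments are at most $p(1-p)-\kappa<0$. Rounds occur at total rate $N_c\le1$, so simultaneous plans give $W\le p^2$.

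Investigating until the first success yields a match with probability at least $1/2$. By skipping rounds at random, a planner can make this probability exactly $1/2$. This gives a steady state with $M_c=1/3$, $n_f=5/6$, and mutual surplus $\frac13(1-\kappa/p)=p/6$.

By Theorem 1(c) with $\theta\ge1/2$, every CSE without reserves has $W\ge p/12$. The ratio is at most $12p$, which is below $\varepsilon$ for small $p$. ∎

### A.10. Proof of Proposition 4

Let $t\in\{1-\theta,1\}$, let $\eta\in(0,\theta)$ be small, and put $b=1-\eta^2-\eta^3$. Take a simple common-value instance with child types $c,d$ and family types $f,g$. The arrival rates are $a_c=a_g=1$ and $a_d=a_f=b/(1-\theta)$. Values and candidate equilibrium flows are as follows.

| Pair | Value | Flow |
|---|---|---|
| $(c,f)$ | $1$ | $b$ |
| $(c,g)$ | $1/\eta$ | $\eta^3$ |
| $(d,g)$ | $\eta$ | $1-\theta-\eta^3$ |
| $(d,f)$ | $(1-\eta)t$ | $0$ |

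These flows give $n_c=\eta^2$, $n_f=n_g=\theta$, and $n_d>0$. Choose the first three intensities so that the listed flows arise when every meeting ends in a match. In particular, $\mu_{cg}=\eta/\theta$. Set $\mu_{df}=a_f/\eta^2$.

The utilities satisfy

$$u_c=1-\eta^3,\qquad u_f=1-\theta,\qquad u_g\le\eta^2+\eta(1-\theta)\le\eta,\qquad u_d\le\eta.$$

Set $y_f=t$, and $y_i=u_i$ for the other types. The first three pairs meet both thresholds, while $(d,f)$ falls short of $y_f$. So for $t=1-\theta$ we have a CSE without reserves. For $t=1$ we have a CSE with the uniform reserve $\theta$. In both cases $W\to2$ as $\eta\to0$.

A planner can instead choose $X_{df}=(1-\eta)a_f$ and $X_{cg}=(\eta/\theta)(1-\eta/\theta)^2$, with no other matches. This is feasible because it leaves $n_d=n_f=\eta$ and $n_c=n_g\ge1-\eta/\theta$. Its welfare tends to

$$2\Big(\frac1\theta+\frac t{1-\theta}\Big).$$

The limiting ratio is $\theta/(1+\theta)$ for $t=1-\theta$, and $\theta(1-\theta)$ for $t=1$. ∎

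### A.11. Proof of Theorem 2

Put $J=H^2$ and $D=2^JH^3$. Take a simple instance with child type $c$ and family types $f,g$, where $a_c=D$, $a_f=1$, and $a_g=2D$.

- Pair $(c,f)$ has outcomes $j=1,\dots,J$, with intensities $2^{J-j}$ and family values $w_j=j/H$. The child's values are $v_j=2^{-J}/H$ for $j<J$, and $v_J=H$.
- Pair $(c,g)$ has a single outcome with $v=w=1/D$ and intensity $L=2^{J+1}HD$.

*With reserves.* Matching only at outcome $J$, with flow $1/3$, is feasible because $\frac13\le\frac23\big(1-\frac1{3D}\big)$. Its mutual surplus is $H/3$. By Theorem 1(b), every CSE with the uniform reserve $1/2$ has $W\ge H/6$.

*Without reserves.* Fix any CSE. Since $M_g\le D$, we have $n_g\ge1/2$ and $a_gu_g\le1$, so $u_g<1/D$. Since $M_f\le1$, we have $Du_c\le H+1$, so $u_c<v_j$ for all $j$. Thus every outcome with $w_j>u_f$ is accepted, and (3) gives

$$u_f=n_c\sum_j2^{J-j}(w_j-u_f)^+. \tag{6}$$

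The term $j=J$ shows that $u_f\ge n_c(H-u_f)$, and so

$$u_f\ge n_cH/2. \tag{7}$$

Let $k$ be the first index with $w_k>u_f$. It exists, since otherwise (6) would give $u_f=0<w_1$. For $\ell\ge0$ we have $w_{k+\ell}-u_f\le(\ell+1)/H$. Because $\sum_{\ell\ge0}(\ell+1)2^{-\ell}=4$, equation (6) gives $u_f\le4n_c2^{J-k}/H$. The flow of matches at outcome $k$ is $2^{J-k}n_cn_f\le1$. Hence

$$n_fu_f\le4/H. \tag{8}$$

We distinguish two cases.

1. Suppose $u_c<1/D$. Every meeting of $c$ and $g$ then ends in a match, so $Ln_cn_g\le D$. This gives $n_c\le2^{-J}/H$, and (6) gives $u_f\le1$.

2. Suppose $u_c\ge1/D$. The child then gains nothing from $g$, and (3) gives
$$1\le Du_c\le n_f\sum_j2^{J-j}v_j\le n_fH+1/H.$$
So $n_f\ge1/(2H)$, and (8) gives $u_f\le8$. If $u_c>1/D$, there would be no matches with $g$, so $n_c\ge1-1/D\ge1/2$. Then (7) would give $u_f\ge H/4>8$, a contradiction. Hence $u_c=1/D$.

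In both cases $Du_c\le1$ and $u_f\le8$. Therefore $W=Du_c+u_f+a_gu_g\le10$. ∎
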